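\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\What}{\widehat{\mathcal W}}
\newcommand{\eps}{\epsilon}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\KL}{KL}
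\DeclareMathOperator*{\argmin}{argmin}

\title{On the Achievable Error of Empirical Risk Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well Empirical Risk Minimization (ERM) over a convex class can adapt in regression with Gaussian noise. In fixed design, ERM is a $1$-Lipschitz function of the responses, and Kur and Rakhlin showed that its error is always at least of the order of the squared Gaussian complexity of the class. We prove that these are its only two limitations. Given any bounded class $\cH$, convex or not, and any $1$-Lipschitz estimator, we construct a bounded convex class $\cF\supseteq\cH$ on which unpenalized ERM matches the larger of that estimator's error and the squared Gaussian complexity of $\cH$. This holds at every regression function in $\cH$, up to an absolute constant. It leads to a characterization of all achievable error profiles through optimal transport. In random design the complexity term can be removed: ERM over a suitable bounded convex class matches the average learning curve of an arbitrary procedure.
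\end{abstract}

\section{Introduction}

Large models are often fitted by minimizing the training loss, with no explicit penalty, in the hope that the fit will be accurate when the truth is simple. Sometimes the hope is justified. Least squares under a monotonicity or convexity constraint, for instance, converges faster when the regression function has few pieces. In other cases least squares fails to attain even the worst-case optimal rate \citep{BM93,Cha14}.

\citet{KR21} asked how general such adaptation is, and which notion of complexity governs it. They found an obstruction. In fixed design, the error of ERM over a bounded convex class is at least of the order of the squared Gaussian complexity of the whole class, however simple the regression function is. In random design this bound can be beaten only when a small neighborhood of the regression function is almost as complex as the class. These results are necessary conditions. They leave open whether there are further obstructions, and the authors asked for a recipe that guarantees fast rates.

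We give a converse. ERM over a convex class has one more evident restriction: it is a Euclidean projection, so it cannot amplify a perturbation of the responses. Our main theorem states that nothing else stands in its way. Whatever \emph{any} estimator with this stability property achieves on a class $\cH$, ERM over a slightly larger convex class achieves too, down to the floor found by Kur and Rakhlin. The comparison holds for all regression functions at once. It loses only an absolute constant and assumes nothing about $\cH$ beyond boundedness.

The larger class is a thin tube around the convex hull of $\cH$, and its radius varies from point to point. Where the tube is wider it fits more noise, so ERM is drawn there. Thus extra capacity acts as a convex penalty. Most of the work goes into showing that every stable estimator is matched by a convex penalty, and that this penalty can be chosen to oscillate no more than the Gaussian complexity of $\cH$. In random design the tube can be made of spikes that the population norm does not see. This removes the floor and turns the `simple-plus-spiky' picture discussed by Kur and Rakhlin into a construction.

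These are existence results. The classes depend on the sample size and the design measure, and we make no claim about the cost of computing them.

\section{Formal Model}

We observe $Y_i=f_0(X_i)+\xi_i$ for $i=1,\dots,n$, with independent standard Gaussian noise $\xi_i$. In fixed design, $X_1,\dots,X_n$ are given distinct points, $\cX=\{X_1,\dots,X_n\}$, and $\QQ=\PP_n$ is the uniform measure on them. In random design, the $X_i$ are drawn independently from a distribution $\PP$ on a standard Borel space $\cX$, and $\QQ=\PP$. The error of an estimator $\bar f$ at $f_0$ is
\[
\Err(\bar f,f_0):=\E\int(\bar f-f_0)^2\,d\QQ .
\]
We call $f_0\mapsto\Err(\bar f,f_0)$ its \emph{error profile}. For a convex class $\cF$ (closed, in fixed design), an ERM is any measurable selection
\[
\hat f_{\cF}\in\argmin_{f\in\cF}\sum_{i=1}^n(Y_i-f(X_i))^2 .
\]

Much is known when $\cF$ is given. \citet{Cha14} expressed the fixed design error through localized Gaussian averages, and \citet{Sha26} recently obtained explicit pointwise rates for several families of sets. \citet{PN25} give conditions for worst-case optimality. \citet{KGGS24} show that optimality fails for convex regression in dimension five and higher. \citet{KPR23} prove that in fixed design any suboptimality comes from the bias. They also point out that their variance and admissibility bounds use only the Lipschitz property of ERM. Finally, \citet{AlG26} shows that enlarging the constraint set can lower the error.

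Less is known about the best that a convex procedure can do. \citet{CM22} establish barriers for convex penalties in linear regression with Gaussian design, in a proportional asymptotic regime. The general procedures known to attain optimal rates on arbitrary classes use nets and aggregation \citep{YB99,RST17}.

We study the following questions. Given a class $\cH$, which error profiles on $\cH$ can be attained by ERM over some convex $\cF\supseteq\cH$? How do they compare with the profiles of other estimators?

\section{Main Results}

Write $\norm{\cdot}_{\QQ}$ for the $L_2(\QQ)$ norm, $\norm{\cdot}_n=\norm{\cdot}_{\PP_n}$, and $\inner{\xi,f}_n=n^{-1}\sum_i\xi_if(X_i)$. The Gaussian complexity of $\cH$ is
\[
\What(\cH):=\E_\xi\sup_{f\in\cH}\inner{\xi,f}_n .
\]
Let $\cB$ be the class of all measurable functions $\cX\to[-1,1]$. The symbols $\lesssim$ and $C$ refer to absolute constants.

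\subsection{Fixed Design}

Call an estimator \emph{nonexpansive} if $\norm{\bar f(y)-\bar f(y')}_n\le\norm{y-y'}_n$ for all response vectors $y,y'$. Examples are least squares with any convex constraint or penalty, linear smoothers of norm at most one, and posterior means under log-concave priors. Averages and compositions of such maps are again nonexpansive, although in general they are no longer penalized least squares estimators.

Let $\cH\subseteq\cB$. For every convex $\cF\supseteq\cH$, the estimator $\hat f_\cF$ is nonexpansive, and
\begin{equation}\label{eq:KR}
\Err(\hat f_\cF,f_0)\ge\What(\cH)^2/9\qquad\text{for all }f_0\in\cH .
\end{equation}
This is a form of the fixed design bound of \citet{KR21}; Appendix~\ref{app:proofs} includes the short proof. Our main result is the converse.

\begin{theorem}\label{thm:fixed}
Let $\cH\subseteq\cB$ be nonempty and let $\bar f$ be any nonexpansive estimator. There is a compact convex class $\cF$, with $\cH\subseteq\cF\subseteq2\cB$, such that
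\[
\Err(\hat f_\cF,f_0)\lesssim\Err(\bar f,f_0)+\What(\cH)^2+\frac1n\qquad\text{for all }f_0\in\cH .
\]
Every function in $\cF$ is within uniform distance $C\What(\cH)$ of the closed convex hull of $\cH$.
\end{theorem}

The term $1/n$ is redundant when $\cH$ contains two functions at distance $1/2$, since then $\What(\cH)^2\gtrsim1/n$. Taking a constant estimator shows that \eqref{eq:KR} is then attained, up to a constant factor, at any prescribed point of any such class.

\begin{remark}\label{rem:lip}
The Lipschitz constant one is the exact threshold. For every $\lambda>1$, the conclusion of Theorem~\ref{thm:fixed} fails for $\lambda$-Lipschitz estimators, even with a constant depending on $\lambda$. An example is given in Appendix~\ref{app:examples}.
\end{remark}

\subsection{Random Design}

In random design the complexity term can be avoided, and the benchmark may be any learning procedure.

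\begin{theorem}\label{thm:random}
Suppose that $\PP$ has no atoms. Let $\bar f_0,\dots,\bar f_{n-1}$ be arbitrary estimators, where $\bar f_k$ uses $k$ observations. There is a convex class $\cF$, with $\cB\subseteq\cF\subseteq5\cB$, over which an ERM exists almost surely and every ERM satisfies
\[
\Err(\hat f_\cF,f_0)\lesssim\frac1n\Big(1+\sum_{k=0}^{n-1}\Err(\bar f_k,f_0)\Big)\qquad\text{for all }f_0\in\cB .
\]
\end{theorem}

Suppose that some procedure learns each $f_0$ at its own rate $k^{-a(f_0)}$, with $a(f_0)<1$. Then ERM over $\cF$ attains all of these rates. Parametric rates are matched up to a factor $\log n$. This is so although $\cF$ contains every function bounded by one, and regardless of how ties are broken. The lower bound of \citet{KR21} requires such a class to have very rich small neighborhoods, and our construction supplies them.

\subsection{Donsker and non-Donsker Classes}

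Let $\cN(\eps,\cH,\QQ)$ denote the covering number of $\cH$ in $L_2(\QQ)$.

\begin{corollary}\label{cor:entropy}
Let $\cH_1,\cH_2,\ldots\subseteq\cH\subseteq\cB$, and put
\[
\eps_m^2:=\inf_{\eps>0}\Big\{\eps^2+\frac{\log\cN(\eps,\cH_m,\QQ)+\log(2m)}n\Big\}.
\]
There is a convex class $\cF$, with $\cH\subseteq\cF\subseteq5\cB$, such that for all $m$ and all $f_0\in\cH_m$,
\[
\Err(\hat f_\cF,f_0)\lesssim
\begin{cases}
\eps_m^2+\What(\cH)^2&\text{in fixed design},\\
\eps_m^2&\text{in random design, if $\PP$ has no atoms.}
\end{cases}
\]
If $\cH_m=\cH$, then $\What(\cH)^2\lesssim\eps_m^2$.
\end{corollary}

In particular, if $\log\cN(\eps,\cH,\QQ)\lesssim\eps^{-\alpha}$, then ERM over a convex superset of $\cH$ has error $O(n^{-2/(2+\alpha)})$ on $\cH$, for every $\alpha>0$. In the non-Donsker range $\alpha>2$, ERM over $\cH$ itself can be as slow as $n^{-1/\alpha}$, up to logarithmic factors \citep{BM93,KGGS24}. This classical failure is usually attributed to the class being too large. By the corollary, it can always be repaired by making the class larger.

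\subsection{General Characterization for Fixed Design}

We now identify the cost of being nonexpansive. Let $\pi$ be a finitely supported distribution on functions. Draw $f\sim\pi$ and let $Y=f+\xi\in\R^n$. Let $S_\pi$ be the Brenier map from the law of $Y$ to the law of the noise, that is, the gradient of a convex function with $S_\pi(Y)\sim N(0,I_n)$. Define
\[
\bar f_\pi(y):=y-S_\pi(y),\qquad
\kappa(\pi):=\int\Err(\bar f_\pi,f)\,d\pi(f)=\E\norm{S_\pi(Y)-\xi}_n^2 .
\]
Other transport-based denoisers aim at the law of the signal \citep{JIS25,Lia25}. Here we transport to the law of the noise and subtract the result.

\begin{theorem}\label{thm:char}
Let $\cH\subseteq\cB$ and $\rho:\cH\to[1/n,\infty)$, and let $\pi$ range over the finitely supported distributions on $\cH$.
\begin{enumerate}
\item[(i)] If some convex $\cF\supseteq\cH$ has $\Err(\hat f_\cF,\cdot)\le\rho$ on $\cH$, then $\rho\ge\What(\cH)^2/9$ and $\int\rho\,d\pi\ge\kappa(\pi)/4$ for all $\pi$.
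\item[(ii)] If $\rho\ge\What(\cH)^2$ and $\int\rho\,d\pi\ge\kappa(\pi)$ for all $\pi$, then some convex $\cF$ with $\cH\subseteq\cF\subseteq2\cB$ has $\Err(\hat f_\cF,\cdot)\lesssim\rho$ on $\cH$.
\item[(iii)] With an explicit penalty the complexity term is absent. For every nonexpansive $\bar f$ there is a convex $\Phi:\R^n\to(-\infty,\infty]$ such that the minimizer of $\frac12\sum_i(Y_i-f(X_i))^2+\Phi(f)$ has error at most $4\Err(\bar f,f_0)$ at every $f_0\in\R^n$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) describe all achievable profiles up to absolute constants. The next lemma relates $\kappa$ to familiar quantities. Let $I(\pi)$ be the mutual information between $f$ and $Y$, and let $\mathrm{mmse}_\sigma(\pi)$ be the Bayes error when the noise has standard deviation $\sigma$.

\begin{lemma}\label{lem:info}
For $n\ge2$ and finitely supported $\pi$ on $\cB$,
\[
\max\Big\{\sup_{\sigma\ge1}\frac{\mathrm{mmse}_\sigma(\pi)}{\sigma^2},\ \frac{2I(\pi)-1}{n\log n}\Big\}\le\kappa(\pi)\le\frac{2I(\pi)}n .
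\]
Moreover, $\Err(\bar f_\pi,f_0)\le\norm{f-f_0}_n^2+\frac2n\log\frac1{\pi(f)}$ for all $f_0$ and $f$.
\end{lemma}

\begin{remark}\label{rem:entropy}
Up to a logarithm, then, ERM pays for all the information that the data carry about the regression function. This is true even when that function could be decoded almost exactly. Covering numbers cannot locate $\kappa$ up to constants; see Appendix~\ref{app:examples}.
\end{remark}

We turn to the proofs. The key step is Lemma~\ref{lem:key}, which combines Caffarelli's contraction theorem with integration by parts at both ends of a transport map. Integration by parts through such a map also underlies the Stein kernels of \citet{Fat19}. A link between Caffarelli's theorem and the convex order appears in \citet{FGP20}, and the related problem of approximating a univariate score by a monotone function is solved in \citet{FKXS24}. Supporting lemmas are stated in Appendix~\ref{app:lemmas}.

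\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

\paragraph{Notation}
We identify a function with its vector of values in $\R^n$. We write $|\cdot|$ and $\inner{\cdot,\cdot}$ for the unnormalized Euclidean norm and inner product. The noise vector is $Z$, and its density is $\varphi$. Let $\cS$ be the set of $1$-Lipschitz maps $S:\R^n\to\R^n$ that are gradients of convex functions. Given $S\in\cS$, we always write $T(y)=y-S(y)$.

We will transport to a Gaussian measure that is cut off outside a convex set. The cutoff is what controls the oscillation of the penalty. Let $N$ be either a norm with $\E N(Z)\le1/2$, or identically zero. Put $K=\{N\le1\}$ and $h_K(u)=\sup_{z\in K}\inner{z,u}$. Let $\nu$ have density
\[
p(z)=c_N^{-1}(1-N(z))_+^2\,\varphi(z),\qquad c_N=\E(1-N(Z))_+^2\ge\tfrac14 .
\]
Almost everywhere on $\{N<1\}$ we have $-\nabla\log p(z)=z+\zeta(z)$, where $\zeta=2\nabla N/(1-N)$. A gradient $v=\nabla N(z)$ satisfies $\inner{v,z}=N(z)$ and $|\inner{v,\cdot}|\le N$. Hence $h_K(v)\le1$, and $|v|^2\le\pi/8$ because $\E|\inner{v,Z}|\le1/2$. It follows that
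\begin{equation}\label{eq:zeta}
\int|\zeta|^2d\nu\le7,\qquad
\int\inner{z,\zeta}\,d\nu=\frac{2\E[N(1-N)_+]}{c_N}\le2,\qquad
\int h_K(\zeta)\,d\nu\le\frac{2\E(1-N)_+}{c_N}\le4 .
\end{equation}

Let $\theta$ have a finitely supported law, independent of $Z$, and let $Y=\theta+Z$ have density $q$. The function $\log(q/\varphi)$ is convex. By Lemma~\ref{lem:caff}, the Brenier map $S$ from the law of $Y$ to $\nu$ belongs to $\cS$. It takes values in $K$, since it is continuous and $q>0$. Inside expectations we abbreviate $S(Y)$, $T(Y)$ and $\zeta(S(Y))$ to $S$, $T$ and $\zeta$. Note that $Z-S=T-\theta$.

\begin{lemma}\label{lem:key}
The following hold.
\begin{enumerate}
\item[(a)] $\E\inner{S+\zeta,S}=n$.
\item[(b)] If $T_0$ is $1$-Lipschitz and $A(y)=y-T_0(y)$, then $\E\inner{S+\zeta,A(Y)}\ge\E\inner{Z,A(Y)}$.
\item[(c)] $\E d(T)\le\E d(\theta+\zeta)$ for every convex $d:\R^n\to[0,\infty)$.
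\end{enumerate}
\end{lemma}

\begin{proof}
Almost everywhere, $\nabla S$ is symmetric, $0\preceq\nabla S\preceq I$, and $\det\nabla S=q/p(S)\ge q/\sup p$. So the least eigenvalue of $\nabla S$ is bounded away from zero on every ball. Therefore $S$ is injective and open, with a locally Lipschitz inverse. Its range is an open subset of $D=\{N<1\}$ of full $\nu$-measure. The range of the gradient of a differentiable convex function on $\R^n$ contains the interior of its own convex hull. Hence the range equals $D$.

Put $B=(\nabla S)^{-1}-I\succeq0$. Let $A$ be any Lipschitz vector field such that
\begin{equation}\label{eq:cond}
\tr(\nabla A\,B)\ge0\quad\text{almost everywhere.}
\end{equation}
We claim that
\begin{equation}\label{eq:stein}
\E\inner{S+\zeta,A(Y)}=\E\tr\big(\nabla A\,(\nabla S)^{-1}\big)\ge\E\tr\nabla A=\E\inner{Z,A(Y)} .
\end{equation}
The inequality is \eqref{eq:cond}. The last equality is Gaussian integration by parts, given $\theta$. For the first equality, let $\tilde A=A\circ S^{-1}$. This field is locally Lipschitz on $D$ and lies in $L_2(\nu)$. Its divergence at $S(y)$ is $\tr(\nabla A\,(\nabla S)^{-1})(y)$, which is bounded below by \eqref{eq:cond}. The cutoffs
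\[
\chi_k(z)=\min\big\{1,\ (k(1-N(z))-1)_+,\ (2-|z|/k)_+\big\}
\]
have compact support in $D$ and increase to $1$ there. They satisfy
\[
\int|\nabla\chi_k|^2d\nu\le k^{-2}+16\Pr\big(0<1-N(Z)\le2/k\big)\longrightarrow0 .
\]
Integration by parts gives
\[
\int\chi_k\operatorname{div}\tilde A\,d\nu=\int\chi_k\inner{z+\zeta,\tilde A}\,d\nu-\int\inner{\nabla\chi_k,\tilde A}\,d\nu .
\]
Let $k\to\infty$, using monotone convergence on the left and \eqref{eq:zeta} with Cauchy--Schwarz on the right. This proves \eqref{eq:stein}.

For (a), take $A=S$. For (b), the symmetric part of $\nabla A=I-\nabla T_0$ is positive semidefinite. Since $B$ is symmetric, the antisymmetric part does not contribute to the trace, so \eqref{eq:cond} holds.

For (c), suppose first that $d$ is smooth with bounded Hessian, and take $A=\nabla d\circ T$. Since $B=(\nabla S)^{-1}\nabla T$,
\[
\tr(\nabla A\,B)=\tr\big(\nabla^2d(T)\cdot\nabla T(\nabla S)^{-1}\nabla T\big)\ge0 .
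\]
By convexity and \eqref{eq:stein},
\[
\E d(\theta+\zeta)-\E d(T)\ge\E\inner{\theta+\zeta-T,\nabla d(T)}=\E\inner{S+\zeta-Z,A(Y)}\ge0 .
\]
A general $d$ is the increasing limit of its Moreau envelopes, and each envelope is a uniform limit of smooth convex functions with bounded Hessian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $\cG$ be the closed convex hull of $\cH$, and let $w=n\What(\cH)$. If $w=0$, then $\cH$ is a single point and we take $\cF=\cH$. Otherwise choose
\[
N(z)=\frac1{8w}\sup_{u,v\in\cG}\inner{z,u-v}+\frac{|z|}{4\sqrt n}.
\]
This is a norm with $\E N(Z)\le1/2$, and
\begin{equation}\label{eq:osc}
h_K(u-v)\le8w\qquad\text{for }u,v\in\cG .
\end{equation}
Write $T_0$ for the map $\bar f$, and put $R_0(\theta)=\E|T_0(\theta+Z)-\theta|^2$. Define the convex function
\[
d(u)=\min_{v\in\cG}\big\{h_K(u-v)+|u-v|^2\big\}.
\]
For $S\in\cS$ and $\theta\in\cH$, let
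\[
J(S,\theta)=\E|T(\theta+Z)-\theta|^2+\E\inner{Z,T(\theta+Z)}+\E d(T(\theta+Z)).
\]
Each of the three terms is convex in $S$. Each is also nonnegative, the second because $T$ is monotone.

\emph{Step 1: one prior.}
Let $\theta\sim\pi$, with $\pi$ finitely supported on $\cH$, and put $R=\int R_0\,d\pi$. Take $S$ and $A$ as in Lemma~\ref{lem:key}(b). By part (a) and \eqref{eq:zeta},
\[
\E|S|^2\ge n-2,\qquad\E|S+\zeta|^2=n+\E\inner{S,\zeta}+\E|\zeta|^2\le n+9 .
\]
We have $Z-A(Y)=T_0(Y)-\theta$. Expanding the squares and using part (b),
\begin{equation}\label{eq:compare}
\E|S+\zeta-A(Y)|^2\le\E|Z-A(Y)|^2+\E|S+\zeta|^2-n\le R+9 .
\end{equation}
Thus $\E|T-\theta|^2=\E|Z-S|^2\le3(R+(R+9)+7)=6R+48$. Next,
\[
\E\inner{Z,T}=n-\E\inner{Z,S}=\tfrac12\big(\E|Z-S|^2+n-\E|S|^2\big)\le3R+25 .
\]
Finally, part (c) and $\theta\in\cG$ give $\E d(T)\le\E[h_K(\zeta)+|\zeta|^2]\le11$. Altogether,
\[
\int J(S,\theta)\,d\pi(\theta)\le9R+84 .
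\]

\emph{Step 2: all regression functions at once.}
Apply Lemma~\ref{lem:minimax} to the maps in $\cS$ with values in $K$. It yields a single such map $S$ with
\begin{equation}\label{eq:pointwise}
J(S,\theta)\le9R_0(\theta)+84\qquad\text{for all }\theta\in\cH .
\end{equation}

\emph{Step 3: a penalty with small oscillation.}
By Lemma~\ref{lem:moreau}, $T=\prox_\Phi$ for a closed convex function $\Phi$. If $z\in\partial\Phi(u)$, then $z=S(u+z)\in K$. Since $\Phi$ is the supremum of its tangent affine functions, it is finite and satisfies $\Phi(u)-\Phi(v)\le h_K(u-v)$. By \eqref{eq:osc}, the function
\[
\Omega=(\Phi-\min\nolimits_\cG\Phi)/n
\]
maps $\cG$ into $[0,M]$, where $M=8\What(\cH)$.

Fix $\theta\in\cH$, and abbreviate $J=J(S,\theta)$, $T=T(\theta+Z)$ and $S=S(\theta+Z)$. Let $\bar\theta=\E T$, and let $g\in\cG$ attain the minimum in $d(\bar\theta)$. Jensen's inequality gives $d(\bar\theta)\le\E d(T)$ and $|g-\theta|^2\le2J$. Since $S\in\partial\Phi(T)$, every $u$ satisfies
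\[
\Phi(u)-\Phi(g)\ge\inner{S,u-g}-\eta,\qquad\text{where }\eta=\Phi(g)-\Phi(T)+\inner{S,T-g}.
\]
Now $\E\Phi(T)\ge\Phi(\bar\theta)$ and $\E\inner{S,T-\bar\theta}=\E\inner{Z,T}-\E|T-\bar\theta|^2$. Therefore
\[
\E\eta\le2h_K(\bar\theta-g)+\E\inner{Z,T}\le2J .
\]
We can now bound the offset complexity $\Delta(g)$, defined in \eqref{eq:offset}, by comparing the noise with a subgradient as in \citet{OH16}:
\begin{equation}\label{eq:offsetbound}
n\Delta(g)\le\E\eta+\E\sup_u\big\{\inner{Z-S,u-g}-c_*|u-g|^2\big\}\le\Big(2+\frac1{4c_*}\Big)J .
\end{equation}

\emph{Step 4: the class.}
Let $L$ be the constant of Lemma~\ref{lem:tube}. If $LM>1$, take $\cF=\cG$; the error is then at most $4\lesssim\What(\cH)^2$. Otherwise put $r=L(M-\Omega)$ and
\[
\cF=\big\{f:\ \norm{f-v}_\infty\le r(v)\text{ for some }v\in\cG\big\}.
\]
The function $r$ is concave and continuous, and $0\le r\le LM\le1$. So $\cF$ is compact and convex, and $\cH\subseteq\cF\subseteq2\cB$. The least square loss over the cube of radius $r(v)$ around $v$ equals $\sum_i(|Y_i-v(X_i)|-r(v))_+^2$. Hence $\hat f_\cF$ is within uniform distance $LM$ of a minimizer of this criterion over $\cG$. By Lemma~\ref{lem:tube} and \eqref{eq:offsetbound},
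\[
\Err(\hat f_\cF,\theta)\lesssim M^2+\norm{g-\theta}_n^2+\Delta(g)+\frac1n\lesssim\What(\cH)^2+\frac{J+1}n .
\]
The theorem follows from \eqref{eq:pointwise}.
\end{proof}

\section{Proof of Theorem \ref{thm:random}}

In this section $\norm{\cdot}=\norm{\cdot}_\PP$, and $\PP$ has no atoms. We first show that ERM can attain the index of resolvability of \citet{BC91}.

\begin{lemma}\label{lem:resolv}
Let $(f_j)$ be a countable family in $\cB$, and let $\sum_je^{-x_j}\le1$. There is a convex class $\cF$, with $\cB\subseteq\cF\subseteq5\cB$, over which an ERM exists almost surely and every ERM satisfies
\[
\Err(\hat f_\cF,f_0)\lesssim\inf_j\Big\{\norm{f_j-f_0}^2+\frac{1+x_j}n\Big\}\qquad\text{for all }f_0\in\cB .
\]
\end{lemma}

\begin{proof}
Put $\delta_j=(x_j+2)/n$. The error never exceeds $36$, so we may discard all $j$ with $\delta_j>c_0$, where $c_0<1$ is an absolute constant chosen below. Finitely many indices remain. If none remain, take $\cF=\cB$. Otherwise let $\cG$ be the convex hull of the remaining $f_j$.

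\emph{Step 1: the penalty.}
We choose weights as in semi-discrete transport \citep{AHA98}. Let $p_j\propto e^{-x_j}$ be a probability vector, so that $p_j\ge e^{-x_j}$. The convex function
\[
a\longmapsto\E\max_j\{\inner{\xi,f_j}_n-a_j\}+\sum_jp_ja_j
\]
is invariant under adding a constant to all $a_j$. It is at least $\sum_jp_ja_j$ when $\min_ja_j=0$. It therefore has a minimizer $a$. Let $E_j$ be the event that $j$ attains the maximum. The one-sided derivative at $a$ in the direction $-e_j$ is $\Pr(E_j)-p_j$, so $\Pr(E_j)\ge e^{-x_j}$.

For $f\in\cG$, let $\Omega_0(f)$ be the least value of $\sum_k\lambda_ka_k$ over convex combinations $f=\sum_k\lambda_kf_k$. This function is convex and continuous. Fix $j$, write $\delta=\delta_j$, and put $\omega(h)=\Omega_0(f_j+h)-\Omega_0(f_j)$ for $h\in\cG-f_j$. On $E_j$,
\begin{equation}\label{eq:cell}
\inner{\xi,h}_n\le\omega(h)\qquad\text{for all }h\in\cG-f_j .
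\end{equation}

\emph{Step 2: from a rare event to an expectation.}
Take $t=x_j+2$ in Lemma~\ref{lem:conc}. The event in that lemma then has probability greater than $1-e^{-x_j}$, so it intersects $E_j$. Applying this to the set $\{0,-h\}$, whose Gaussian average is at most $\norm h/\sqrt n$, gives the deterministic bound
\begin{equation}\label{eq:omega}
\omega(h)\ge-C(\norm h\sqrt\delta+\delta).
\end{equation}
As $j$ is arbitrary and $\Omega_0$ attains its maximum at a vertex, the oscillation of $\Omega_0$ is at most $C\sqrt{c_0}$. Put $\Omega=32(\Omega_0-\min\Omega_0)$ and $M=\max\Omega$. Fix $c_0$ so that $LM\le1$, where $L$ is the constant of Lemma~\ref{lem:tube}.

Let $c=c_*/32$ and $b(h)=\omega(h)+c\norm h^2+C_1\delta$. For a large absolute constant $C_1$, \eqref{eq:omega} gives $b(h)\ge(c\norm h^2+C_1\delta)/2$. For $v\ge C_1\delta$, the set $\{b\le v\}$ therefore contains $0$, has radius at most $\sqrt{2v/c}$, and satisfies $\omega\le v$. Let $U_v=\sup_{b(h)\le v}\inner{\xi,h}_n$. By \eqref{eq:cell}, $U_v\le v$ on $E_j$. The lower bound in Lemma~\ref{lem:conc} now yields
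\[
\E U_v\le4v+C\big(\sqrt{v\delta/c}+\delta\big)\le5v,
\]
provided $C_1$ is large enough. The upper bound in the same lemma shows that, for every $t>0$, $U_v\le15.5v+C_2t/n$ with probability at least $1-5e^{-t}$. Hence
\[
\E(U_v-16v)_+\le\frac{5C_2}ne^{-nv/(2C_2)} .
\]
Let $v_k=2^kC_1\delta$. Every $h$ has $v_k/2\le b(h)\le v_k$ for some $k\ge0$, so
\[
\E\sup_h\{\inner{\xi,h}_n-32b(h)\}\le\sum_{k\ge0}\E(U_{v_k}-16v_k)_+\lesssim\frac1n .
\]
In the notation of \eqref{eq:offset}, this says that $\Delta(f_j)\lesssim\delta_j$.

\emph{Step 3: the class.}
Let $r=3+L(M-\Omega)$, which takes values in $[3,4]$. Define
\[
\cF_0=\{g+s:\ g\in\cG,\ \sup\nolimits_\cX|s|\le r(g),\ \norm s\le n^{-1/2}\},\qquad\cF=\operatorname{conv}(\cF_0\cup\cB).
\]
The class $\cF_0$ is convex. So every $f\in\cF$ can be written as $\lambda u+(1-\lambda)(g+s)$, with $\lambda\in[0,1]$, $u\in\cB$ and $g,s$ as above. Then
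\begin{equation}\label{eq:inside}
\sup\nolimits_\cX|f-g|\le2\lambda+(1-\lambda)r(g)\le r(g)-\lambda .
\end{equation}
Thus the square loss of $f$ is at least $\sum_i(|Y_i-g(X_i)|-r(g))_+^2$. Almost surely the $X_i$ are distinct, and then this value is attained in $\cF_0$ by a function $s$ supported on the sample. Hence an ERM exists, and its component $g$ minimizes the criterion of Lemma~\ref{lem:tube}.

If some $|Y_i|>5$, then \eqref{eq:inside} forces $\lambda=0$ at any ERM, so the ERM is within $n^{-1/2}$ of $g$. This event fails with probability at most $\Pr(\xi_1\le6)^n\lesssim1/n$. Lemma~\ref{lem:tube}, applied at each $f_j$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
We use the standard link between cumulative error and redundancy (cf.\ \citealp{YB99}). Let $\mathsf P_f$ be the law of the sample under $f$. Let $\mathsf M$ be the law under which, given the first $k$ observations, $X_{k+1}\sim\PP$ and $Y_{k+1}\sim N(\bar f_k(X_{k+1}),1)$. By the chain rule,
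\[
\KL(\mathsf P_f\|\mathsf M)=\frac12\sum_{k=0}^{n-1}\Err(\bar f_k,f).
\]
For each integer $s\ge1$, take the net given by Lemma~\ref{lem:net}, and give its points the weight $x=3s+2$. Then $\sum e^{-x}\le\sum_{s\ge1}4e^{-s-2}<1$. Apply Lemma~\ref{lem:resolv} to the union of these nets. If $\KL(\mathsf P_{f_0}\|\mathsf M)\le s$, the infimum in that lemma is at most $76s/n$. Taking the least such $s$ proves the theorem.
\end{proof}

\appendix

\section{Lemmas}\label{app:lemmas}

The first lemma applies to both designs. It shows that a tube of varying radius acts as a penalty. The quantity \eqref{eq:offset} is a penalized version of the offset complexity of \citet{LRS15}.

\begin{lemma}\label{lem:tube}
There are absolute constants $L,c_*>0$ with the following property. Let $\cG\subseteq\cB$ be a finite-dimensional compact convex set. Let $\Omega:\cG\to[0,M]$ be convex and continuous, with $LM\le1$. Put $r=r_0+L(M-\Omega)$ for some $r_0\in[0,3]$, and define
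\begin{equation}\label{eq:offset}
\Delta(g):=\E\sup_{f\in\cG}\big\{\inner{\xi,f-g}_n-\Omega(f)+\Omega(g)-c_*\norm{f-g}_\QQ^2\big\}.
\end{equation}
Then, for all $f_0\in\cB$ and $g\in\cG$,
\[
\E\sup_{\hat g}\norm{\hat g-f_0}_\QQ^2\lesssim\norm{g-f_0}_\QQ^2+\Delta(g)+\frac1n,
\]
where $\hat g$ ranges over the minimizers in $\cG$ of $f\mapsto\sum_i(|Y_i-f(X_i)|-r(f))_+^2$.
\end{lemma}

\begin{lemma}\label{lem:minimax}
Let $\cS'\subseteq\cS$ be convex and closed under locally uniform convergence. Let $\Theta\subseteq\R^n$ and $b:\Theta\to\R$. Suppose that each $J(\cdot,\theta)$ is convex and continuous, and that $J(S,\theta)\ge\E|T(\theta+Z)-\theta|^2$. Suppose also that for every finitely supported $\pi$ on $\Theta$, some $S\in\cS'$ has $\int J(S,\cdot)\,d\pi\le\int b\,d\pi$. Then some $S\in\cS'$ has $J(S,\cdot)\le b$ on $\Theta$.
\end{lemma}

The set $\cS$ is convex and closed in this sense. The functionals $J$ that we use are continuous by dominated convergence.

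\begin{lemma}\label{lem:conc}
In random design, let $\mathcal A\subseteq2\cB$ be a finite-dimensional compact set containing $0$, with $\norm h_\PP\le\tau$ on $\mathcal A$. Let $U=\sup_{h\in\mathcal A}\inner{\xi,h}_n$. For every $t>0$, with probability at least $1-5e^{-t}$,
\[
\tfrac14\E U-C\big(\tau\sqrt{t/n}+t/n\big)\le U\le3\E U+C\big(\tau\sqrt{t/n}+t/n\big).
\]
\end{lemma}

\begin{lemma}\label{lem:net}
In random design, let $\mathsf M$ be any distribution on samples, and let $s\ge1$. The set $\{f\in\cB:\KL(\mathsf P_f\|\mathsf M)\le s\}$ contains a $\sqrt{70s/n}$-net in $L_2(\PP)$ with at most $4e^{2s}$ points.
\end{lemma}

\subsection{Auxiliary Lemmas}

\begin{lemma}[\citealp{Caf00}; see \citealp{FGP20}]\label{lem:caff}
Let $q=e^u\varphi$ and $p=e^{-v}\varphi$ be probability densities on $\R^n$ with finite second moments, where $u:\R^n\to\R$ and $v:\R^n\to(-\infty,\infty]$ are convex. Then the Brenier map $S$ from $q$ to $p$ is $1$-Lipschitz.
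\end{lemma}

The theorem is often stated for compactly supported $p$. The general case follows by conditioning $p$ on large balls and passing to a locally uniform limit. We also use the change of variables formula $q=p(S)\det\nabla S$, valid almost everywhere \citep{McC97}.

\begin{lemma}[\citealp{Mor65}]\label{lem:moreau}
For a proper closed convex $\Phi$, let $\prox_\Phi(y)=\argmin_u\{|y-u|^2/2+\Phi(u)\}$. This map is monotone and $1$-Lipschitz, and $u=\prox_\Phi(y)$ if and only if $y-u\in\partial\Phi(u)$. For every $S\in\cS$, the map $y\mapsto y-S(y)$ equals $\prox_\Phi$ for some such $\Phi$.
\end{lemma}

\begin{lemma}[{\citealp[Theorem 6.12]{BLM13}}]\label{lem:selfb}
Let $F\ge0$ be a function of independent variables. Suppose that there are functions $F_i$, not depending on the $i$th variable, with $0\le F-F_i\le1$ and $\sum_i(F-F_i)\le F$. Then $\log\E e^{\lambda F}\le(e^\lambda-1)\E F$ for all $\lambda\in\R$. In particular, each of the events $\{F>2\E F+t\}$ and $\{F<\E F/2-t\}$ has probability at most $e^{-t}$.
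\end{lemma}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:tube}]
Write $\norm\cdot=\norm\cdot_\QQ$. For $(u,r)\in[-2,2]\times[0,4]$, let
\[
\Lambda(u,r)=\E(|\xi_1-u|-r)_+^2=\E(\xi_1-u-r)_+^2+\E(u-\xi_1-r)_+^2 .
\]
Its Hessian is
\[
2\Pr(\xi_1>u+r)\begin{pmatrix}1&1\\1&1\end{pmatrix}+2\Pr(\xi_1<u-r)\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\succeq2\mu I,\qquad\mu:=2\Pr(\xi_1>6).
\]
Since $\Lambda$ is even in $u$ and $\partial_u^2\Lambda\le2$, we have $|\partial_u\Lambda|\le2|u|$. Also, $-\partial_r\Lambda=2\E(|\xi_1-u|-r)_+$ lies in $[\beta_0,6]$, where $\beta_0=2\E(\xi_1-6)_+$. Set $L=32/\beta_0$ and $c_*=\mu/(12L)$.

For $f\in\cG$, write $h=f-g$, $\omega=\Omega(f)-\Omega(g)$ and $s=r(f)-r(g)=-L\omega$. Let
\[
\ell_i(f)=(|Y_i-f(X_i)|-r(f))_+^2-(|Y_i-g(X_i)|-r(g))_+^2 .
\]
Put $\beta=-\int\partial_r\Lambda(g-f_0,r(g))\,d\QQ$, so that $32\le\beta L\le6L$. Strong convexity of $\Lambda$ gives
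\begin{align*}
\frac1n\sum_i\E\ell_i(f)&\ge-2\norm{g-f_0}\norm h+\beta L\omega+\mu\norm h^2+\mu s^2\\
&\ge\frac\mu4\norm h^2-\frac4\mu\norm{g-f_0}^2+\Gamma(f),
\end{align*}
where $\Gamma(f)=\beta L\omega+\frac\mu2\norm h^2+\mu s^2$. A minimizer satisfies $\sum_i\ell_i(\hat g)\le0$. Therefore
\begin{equation}\label{eq:basic}
\frac\mu4\norm{\hat g-g}^2\le\frac4\mu\norm{g-f_0}^2+\Xi,\qquad
\Xi:=\sup_{f\in\cG}\Big\{\frac1n\sum_i(\E\ell_i(f)-\ell_i(f))-\Gamma(f)\Big\}.
\end{equation}

Let $\eps_i,\eps_i'$ be independent random signs. By symmetrization,
\[
\E\Xi\le\E\sup_f\Big\{\frac2n\sum_i\eps_i\ell_i(f)-\Gamma(f)\Big\}.
\]
We apply the contraction argument of \citet{Mau16}, conditionally on the data. Put $V_i(f)=4(|\xi_i|+2)(\eps_ih(X_i)+\eps_i's)$. Then
\[
|\ell_i(f)-\ell_i(f')|\le2(|\xi_i|+2)\big(|f-f'|(X_i)+|r(f)-r(f')|\big)\le\E_{\eps,\eps'}|V_i(f)-V_i(f')| .
\]
For any bounded function $H$ on $\cG$, it follows that
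\begin{align*}
2\E_\eps\sup_f\{\eps_i\ell_i(f)+H(f)\}&=\sup_{f,f'}\{\ell_i(f)-\ell_i(f')+H(f)+H(f')\}\\
&\le\E_{\eps,\eps'}\sup_{f,f'}\{V_i(f)-V_i(f')+H(f)+H(f')\}=2\E_{\eps,\eps'}\sup_f\{V_i(f)+H(f)\}.
\end{align*}
So we may replace $\eps_i\ell_i$ by $V_i$, one index at a time. This gives
\[
\E\Xi\le\E\sup_f\Big\{\frac8n\sum_i(|\xi_i|+2)\eps_ih(X_i)-\beta L\omega-\frac\mu2\norm h^2\Big\}
+\E\sup_{s\in\R}\Big\{\frac{8s}n\sum_i(|\xi_i|+2)\eps_i'-\mu s^2\Big\}.
\]
The second term is at most $144/(\mu n)$. For the first, write
\[
\eps_i(|\xi_i|+2)=\tfrac14(4\eps_i|\xi_i|)+\tfrac34(8\eps_i/3).
\]
Both variables in parentheses are dominated by $4\xi_i$ in the convex order. For the second this follows from Jensen's inequality, since $8/3\le4\E|\xi_i|$. The supremum is convex in each multiplier, so we may replace $8\eps_i(|\xi_i|+2)$ by $32\xi_i$, and then by $\beta L\xi_i$. As $\mu/(2\beta L)\ge c_*$, the first term is at most $\beta L\Delta(g)\le6L\Delta(g)$. The lemma now follows from \eqref{eq:basic}.
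\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:minimax}]
Fix a finite set $\Theta'\subseteq\Theta$. The vectors in $\R^{\Theta'}$ that dominate $J(S,\cdot)$ for some $S\in\cS'$ form a convex, upward closed set. If $b$ were outside its closure, a strictly separating functional would have nonnegative coefficients. After normalization it would be a prior violating the hypothesis. Hence the closed sets $\{S\in\cS':J(S,\theta)\le b(\theta)+\eps\}$, for $\theta\in\Theta$ and $\eps>0$, have the finite intersection property. On each of them $|S(\theta)|$ is bounded, so they are compact by the Arzel\`a--Ascoli theorem. Their intersection is therefore nonempty.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Let $\bar U=\E_\xi U$ and $V=\sup_{h\in\mathcal A}\norm h_n^2$. Lemma~\ref{lem:selfb} applies to $F=n\bar U/2$ and to $F=nV/4$, where $F_i$ omits the $i$th summand. Indeed, $F\ge F_i$ (by Jensen's inequality in the first case), and the two upper bounds follow by evaluating $F_i$ at a maximizer for $F$. Symmetrization and contraction give $\E V\le\tau^2+11\E U$. Together with Gaussian concentration given the design, this shows that with probability at least $1-5e^{-t}$,
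\[
\frac{\E U}2-\frac{2t}n\le\bar U\le2\E U+\frac{2t}n,\qquad
V\le2\tau^2+22\E U+\frac{4t}n,\qquad
|U-\bar U|\le\sqrt{\frac{2tV}n}.
\]
On this event, $\sqrt{2tV/n}\le\E U/4+C(\tau\sqrt{t/n}+t/n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:net}]
Suppose that the set contains $m=\lfloor4e^{2s}\rfloor+1$ functions $f_j$ at pairwise distances greater than $\sqrt{70s/n}$. The Hellinger affinity of $\mathsf P_{f_j}$ and $\mathsf P_{f_k}$, for $j\ne k$, is
\[
\Big(\int e^{-(f_j-f_k)^2/8}d\PP\Big)^n\le e^{-n\norm{f_j-f_k}_\PP^2/16}\le e^{-70s/16}.
\]
Let $A_j$ be the event that $f_j$ has strictly the largest likelihood. By a union bound, $\mathsf P_{f_j}(A_j)\ge1-5e^{2s-70s/16}\ge1/2$. Data processing gives $s\ge\frac12\log(1/\mathsf M(A_j))-\log2$, so $\mathsf M(A_j)\ge e^{-2s}/4$. This is impossible for $m$ disjoint events. A maximal separated subset is thus the required net.
\end{proof}

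\begin{proof}[Proof of \eqref{eq:KR}]
Let $h=\hat f_\cF-f_0$. For $f\in\cH$, optimality gives $\inner{\xi-h,f-f_0-h}_n\le0$. Hence $\inner{\xi,f-f_0}_n\le\norm h_n(\norm\xi_n+2)$. Take the supremum over $f$ and then the expectation. The claim follows from Cauchy--Schwarz and $\E(\norm\xi_n+2)^2\le9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Use Lemma~\ref{lem:key} with $N\equiv0$, so that $S=S_\pi$ and $\zeta=0$. The first inequality in \eqref{eq:compare} becomes $\E|S-A(Y)|^2\le\E|Z-A(Y)|^2$. By the triangle inequality,
\begin{equation}\label{eq:four}
\kappa(\pi)\le4\int\Err(\bar f,f)\,d\pi(f)\qquad\text{for every nonexpansive }\bar f .
\end{equation}
Part (i) follows from \eqref{eq:KR} and \eqref{eq:four}. For the other parts, apply Lemma~\ref{lem:minimax} with $\cS'=\cS$ and $J(S,\theta)=n^{-1}\E|T(\theta+Z)-\theta|^2$; the factor $n^{-1}$ is immaterial. Here $\int J(S_\pi,\cdot)\,d\pi=\kappa(\pi)$. With $\Theta=\cH$ and $b=\rho$, we obtain a nonexpansive estimator whose error is at most $\rho$, and Theorem~\ref{thm:fixed} gives (ii). With $\Theta=\R^n$ and $b=4\Err(\bar f,\cdot)$, we obtain (iii) from \eqref{eq:four} and Lemma~\ref{lem:moreau}.
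\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:info}]
We use the notation of Section~\ref{sec:fixed}, with $S=S_\pi$. The upper bounds follow the computation in the transport inequality of \citet{Tal96}. Fix $\theta\in\R^n$, and evaluate $S$ and $T$ at $\theta+Z$. From $q=\varphi(S)\det\nabla S$ and Gaussian integration by parts,
\begin{align*}
\KL(N(\theta,I)\|q)&=\E\big[\tfrac12|S|^2-\tfrac12|Z|^2-\log\det\nabla S\big]\\
&=\tfrac12\E|T-\theta|^2+\E\big[-\tr\nabla T-\log\det(I-\nabla T)\big]\ge\tfrac12\E|T-\theta|^2 .
\end{align*}
Averaging over $\pi$ gives $\kappa(\pi)\le2I(\pi)/n$. The bound $q\ge\pi(f)\varphi(\cdot-f)$ gives the last assertion of the lemma.

For the lower bounds, write $\bar f_\pi=\prox_\Phi$ and let $\sigma\ge1$. Since $S\in\partial\Phi(T)$, we have $\prox_{\sigma\Phi}(T+\sigma S)=T$. Also $(\theta+\sigma Z)-(T+\sigma S)=(\sigma-1)(T-\theta)$. Since $\prox_{\sigma\Phi}$ is $1$-Lipschitz,
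\[
|\prox_{\sigma\Phi}(\theta+\sigma Z)-\theta|\le\sigma|T-\theta| .
\]
Thus $\mathrm{mmse}_\sigma(\pi)\le\sigma^2\kappa(\pi)$. Finally, the identity of \citet{GSV05} gives
\[
2I(\pi)=n\int_0^1\mathrm{mmse}_{1/\sqrt t}(\pi)\,dt\le n\int_0^1\min\{1,\kappa(\pi)/t\}\,dt\le1+n\kappa(\pi)\log n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
For each $m$ with $\eps_m<\infty$, take a net of $\cH_m$ in $\cB$, at a scale that attains $\eps_m^2$ within a factor of two. Give its points the weight $x=\log(\text{size of the net})+2\log(2m)$, so that $\sum e^{-x}\le1$. In random design, apply Lemma~\ref{lem:resolv}. In fixed design we may assume $n\ge2$. Discard the points with $x>n$, for which the bound is trivial, and let $\pi\propto e^{-x}$ on the finitely many that remain. Then apply Theorem~\ref{thm:fixed} to $\bar f_\pi$ and use Lemma~\ref{lem:info}. The last claim follows from $\What(\cH)\le\eps+\sqrt{2\log\cN(\eps,\cH,\PP_n)/n}$.
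\end{proof}

\subsection{Examples for Remarks \ref{rem:lip} and \ref{rem:entropy}}\label{app:examples}

Split the design into $k$ blocks of equal size, and let $e_1,\dots,e_k$ be their indicators, scaled to unit Euclidean norm. All the classes below lie in $\cB$ once $n$ is large. Let $m_0>0$ be the Bayes error for a uniform sign observed in standard Gaussian noise.

For Remark~\ref{rem:lip}, take $b\ge1$ and let $\pi$ be uniform on $\cH=\{\sum_j\pm be_j\}$. Lemma~\ref{lem:info} with $\sigma=b$ gives $\kappa(\pi)\ge m_0k/n$. By \eqref{eq:four}, ERM over any convex class has error at least $m_0k/(4n)$ somewhere on $\cH$. Now consider the estimator whose $j$th coefficient is $\lambda\inner{Y,e_j}$ clipped to $[-b,b]$. It is $\lambda$-Lipschitz. Its error on $\cH$ is at most $1/n$ when $b$ is large in terms of $k$ and $\lambda>1$. Moreover, $\What(\cH)^2\le b^2k^2/n^2\le1/n$ for large $n$. Since $k$ is arbitrary, the conclusion of Theorem~\ref{thm:fixed} fails.

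For Remark~\ref{rem:entropy}, let $\pi_1$ be uniform on $\{ie_1:1\le i\le2^k\}$, and let $\pi_2$ be uniform on $\{\sum_{j\le k}\pm2^je_j\}$. The covering numbers of the two sets agree up to absolute factors at every scale. Comparison with the projection onto $e_1$ in \eqref{eq:four} gives $\kappa(\pi_1)\le4/n$. On the other hand, Brenier maps between product measures act coordinatewise, so $\kappa$ is additive over the factors of $\pi_2$. Lemma~\ref{lem:info} with $\sigma=2^j$, applied to the $j$th factor, gives $\kappa(\pi_2)\ge m_0k/n$.

\end{document}
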